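\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The boundedness problem for N\"orlund matrices on $\ell^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine all nonnegative N\"orlund matrices that are bounded on
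$\ell^p$, for every $1<p<\infty$. This problem goes back to Borwein and
Cass (1984) and had been solved only for $p=2$. If $a_n\ge0$, $a_0>0$
and $A_n=a_0+\dots+a_n$, the matrix $(a_{n-k}/A_n)$ is bounded on
$\ell^p$ exactly when
$\sup_J\sum_{k\ge1}(1-A_{kJ}/A_{(k+1)J})^p<\infty$. Its norm is
attained, up to a constant depending only on $p$, on indicator
functions of initial segments. The same tests suffice on $\ell^p$ with
the weight $(n+1)^\alpha$, $-1<\alpha<p-1$, and in particular on
Dirichlet-type spaces. The main tool is a refinement of Young's
inequality for an arbitrary nonnegative kernel $\mu$ on $\Z$, in which
$\|\mu\|_1$ is replaced by a weight recording the concentration of
$\mu$ at each scale. Its proof rests on an exponential estimate for the
overlap of a measure with its translates. The corresponding inequality
on the dyadic group is false.
\end{abstract}
\maketitle

\section{Introduction}

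Hardy's inequality says that the Ces\`aro matrix is bounded on $\ell^p$
for $1<p<\infty$. This matrix belongs to three classical families of
summability methods: Hausdorff means, weighted means and N\"orlund
means. With nonnegative data, boundedness on $\ell^p$ was characterized
for the first family by Hardy \cite{Hardy}, and for the second it is a
case of the two-weight Hardy inequality; see Bennett \cite{Bennett}.
What is the answer for the third? We give it here for all exponents
and all nonnegative weights.

Fix a sequence $a=(a_n)_{n\ge0}$ with $a_n\ge0$ and $a_0>0$. Write
$A_n=a_0+\dots+a_n$ and $c_n=a_n/A_n$, and set $A_n=0$ for $n<0$. The
N\"orlund matrix is
\[
 (N_af)(n)=\frac1{A_n}\sum_{k=0}^na_{n-k}f(k)\qquad(n\ge0).
\]
Its norm on $\ell^\infty$ is $1$, and its norm on $\ell^1$ is the
largest column sum, $\sum_nc_n$. The problem concerns the exponents in
between.

Borwein and Cass \cite{BC} showed that $\sup_nnc_n<\infty$ is
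sufficient for boundedness, and that the weights $a_n=e^{\sqrt n}$ give
an unbounded matrix. Cass and Kratz \cite{CK} settled the case of
logarithmico-exponential weights. Borwein \cite{Bo} settled the case in
which $nc_n$ has a limit in $[0,\infty]$, and showed that the condition
of Borwein and Cass is not necessary in general. Johnson, Mohapatra and
Ross \cite{JMR} proved the bound $p/(p-1)$ for nonincreasing weights.

The first characterization without regularity assumptions is due to
Stylogiannis \cite{Sty}. He treated $p=2$ and proved that the same
condition governs the action of $N_a$ on Taylor coefficients in every
Hardy space $H^q$, $1<q<\infty$. His $\ell^2$ argument uses Parseval's
identity, vector-valued Hankel operators and Carleson measures. As he
observes, that case also follows from Harper's theorem on the discrete
Weiss conjecture \cite{Harper}. These are Hilbert-space methods, and to
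our knowledge no characterization has been given for any other
$p\in(1,\infty)$.

\subsection{The characterization}

We use the test sequences of \cite{Sty}. For an integer $J\ge1$, let
$D_J$ be the indicator function of $\{0,\dots,J-1\}$. Then
\[
 (N_aD_J)(n)=R_J(n):=1-\frac{A_{n-J}}{A_n},
\]
and the $\ell^p$ testing constant is
\[
 \tau_p(a)=\sup_{J\ge1}\frac{\|N_aD_J\|_p^p}{\|D_J\|_p^p}
 =\sup_{J\ge1}\frac1J\sum_{n\ge0}R_J(n)^p.
\]

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $a_n\ge0$ and $a_0>0$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $N_a$ is bounded on $\ell^p$;
\item $\tau_p(a)<\infty$;
\item $\displaystyle\sup_{J\ge1}\sum_{k\ge1}
 \Big(1-\frac{A_{kJ}}{A_{(k+1)J}}\Big)^p<\infty$;
\item $\displaystyle\sup_{J\ge1}\sum_{k\ge1}
 \min\Big\{1,\sum_{j=kJ+1}^{(k+1)J}c_j\Big\}^p<\infty$.
\end{enumerate}
There is a constant $C_p$, depending only on $p$, such that
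\begin{equation}\label{eq:main}
 \tau_p(a)\le\|N_a\|_{\ell^p\to\ell^p}^p\le C_p\,\tau_p(a).
\end{equation}
\end{theorem}

For $p=2$ and without the minimum, (iv) is Fefferman's condition for a
power series with nonnegative coefficients to lie in $\mathrm{BMOA}$;
see \cite{AS,SS}. In contrast with the Hardy scale, the answer on
$\ell^p$ depends on the exponent.

\begin{corollary}\label{cor:exponents}
The set of $p\in(1,\infty)$ for which $N_a$ is bounded on $\ell^p$ is
empty, or equals $(p_0,\infty)$ with $p_0\ge1$, or equals
$[p_0,\infty)$ with $p_0>1$. Each of these sets occurs.
\end{corollary}

We prove \eqref{eq:main} with power weights. Let $\ell^p_\alpha$ be the
space with norm
$\|f\|_{p,\alpha}^p=\sum_{n\ge0}|f(n)|^p(n+1)^\alpha$.

\begin{theorem}\label{thm:weighted}
Let $1<p<\infty$ and $-1<\alpha<p-1$. For all $a_n\ge0$ with $a_0>0$,
\[
 \|N_a\|_{\ell^p_\alpha\to\ell^p_\alpha}
 \le C_{p,\alpha}\sup_{J\ge1}
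 \frac{\|N_aD_J\|_{p,\alpha}}{\|D_J\|_{p,\alpha}}.
\]
\end{theorem}

The reverse inequality holds with constant $1$. For $p=2$, the theorem
thus characterizes the bounded N\"orlund operators on the
Dirichlet-type spaces of analytic functions with
$\sum_n(n+1)^\alpha|\widehat f(n)|^2<\infty$, for $-1<\alpha<1$.

\subsection{The convolution inequality}

Both theorems come from an estimate for a single convolution. For
$\mu:\Z\to[0,\infty)$ and an integer $J\ge1$, put
\[
 b_\mu(J)=\frac1J\|\mu*D_J\|_p^p
 =\frac1J\sum_{n\in\Z}\mu\big((n-J,n]\big)^p.
\]
Thus $b_\mu(1)=\|\mu\|_p^p$, and $b_\mu(J)\le\|\mu\|_1^p$ for all $J$.
We write $\br y=\max\{1,|y|\}$.

\begin{theorem}\label{thm:young}
Let $1<p<\infty$ and $0<\eta<p-1$. For all $\mu,f:\Z\to[0,\infty)$,
\begin{equation}\label{eq:young}
 \|\mu*f\|_p^p\le C_{p,\eta}\sum_{y\in\Z}f(y)^p
 \sum_{s\ge0}2^{-\eta s}\,b_\mu\big(2^s\br y\big).
\end{equation}
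\end{theorem}

Young's inequality assigns the weight $\|\mu\|_1^p$ to every $y$. In
\eqref{eq:young}, a point at distance $J$ from the origin receives
essentially the weight $b_\mu(J)$. Apart from the averaging in $s$,
this is optimal: if $\|\mu*f\|_p^p\le\sum_yf(y)^pw(|y|)$ for all $f$,
with $w$ nondecreasing, then $f=D_J$ gives $w(J)\ge b_\mu(J)$. The
familiar weighted Young inequalities, such as those in \cite{NT},
involve a weighted Lebesgue or Lorentz norm of the kernel. Here the
weight is built from the kernel itself. Remarks~\ref{rem:eta}
and~\ref{rem:dyadic} show that \eqref{eq:young} fails for $\eta>p-1$,
and that its analogue on the dyadic group fails for every $\eta$.

\subsection{Proof strategy and notation}

In Section~\ref{sec:depth} we attach a depth to each location and
scale. It measures how often $\mu$ branches at larger scales, and a
stretch of scales on which $\mu$ is uniform counts only once. Sorting
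the terms of $\mu*f$ by depth splits the convolution into layers, each
of which satisfies \eqref{eq:young} by Jensen's inequality. The
difficulty is to add the layers without loss.

Section~\ref{sec:tree} supplies the required gain. A point of large
depth lies deep in a stopping tree. At each vertex of the tree, a
definite proportion of the relevant translations fail to carry $\mu$
onto a copy of itself, and these failures accumulate multiplicatively.
Section~\ref{sec:conv} concludes that the correlation between two
layers decays exponentially with their distance.
Section~\ref{sec:norlund} applies the result to the doubling-time
blocks of $(A_n)$, which were used in \cite{Sty} for the Hardy-space
problem.

The principle that convolution must spread a measure at scales where
it is neither atomic nor uniform underlies the inverse theorems of
Hochman \cite{Hochman} and Shmerkin \cite{Shmerkin}; see also
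\cite{DZ,RS}. Those inverse theorems allow a loss that is exponential
in the total number of scales. We need a gain that depends only on the
scales where branching occurs, however sparse they are, and we prove
it directly. We also use two standard devices: the pair of dyadic
grids shifted by one third, as in \cite{Mei}, and products of Hellinger
affinities, as in \cite{Kakutani}. No result from these papers is
needed in the proofs.

A nonnegative function on $\Z$ is also regarded as a measure on $\R$,
and sequences indexed by $n\ge0$ are extended by zero. We put
$B(z,r)=[z-r,z+r]$. The constants in $\lesssim$, $\asymp$ and $O(1)$
may depend on the fixed exponents $p,\alpha,\eta,\eps$. They never
depend on $\mu$, $f$ or $a$.

\section{Local mass and depth}\label{sec:depth}

From here until the end of Section~\ref{sec:correlation}, we fix
$0<\eps<1$ and a nonzero, finitely supported $\mu:\Z\to[0,\infty)$. For
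$z\in\Z$ and $r\in\R$, define the \emph{local mass} and the
\emph{depth} by
\[
 M(z,r)=\sum_w\mu(w)\Big(1+\frac{|w-z|}{\br r}\Big)^{-\eps},
 \qquad
 \Theta(z,r)=\sum_{|w-z|>\br r}\frac{\mu(w)}{M(z,w-z)}.
\]
Both depend on $r$ only through $\br r$. Comparing the summands gives,
for $1\le r\le s$,
\begin{equation}\label{eq:M}
 \begin{gathered}
 \mu(B(z,r))\le2M(z,r),\qquad
 M(z,r)\le M(z,s)\le(s/r)^\eps M(z,r),\\
 M(z',r)\le\big(1+|z-z'|/r\big)^\eps M(z,r).
 \end{gathered}
\end{equation}

\begin{lemma}[Regularity of the depth]\label{lem:clock}
Let $\kappa\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For $r\ge1$, the function $\Theta(z,r)$ is nonincreasing in $r$,
and $\Theta(z,r)-\Theta(z,2r)\le4$.
\item If $|z-z'|\le\kappa\br r$ and
$\kappa^{-1}\le\br{r'}/\br r\le\kappa$, then
\[
 M(z',r')\asymp_\kappa M(z,r),\qquad
 |\Theta(z',r')-\Theta(z,r)|\lesssim_\kappa1.
\]
\item For all $n\in\Z$ and $g\in\R$,
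\[
 \sum_{z:\ |\Theta(z,z-n)-g|\le\kappa}\frac{\mu(z)}{M(z,z-n)}
 \lesssim_\kappa1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is clear. By \eqref{eq:M}, the difference in (i) is at
most $\mu(B(z,2r))/M(z,r)\le4$.

The first assertion of (ii) follows from \eqref{eq:M}. For the second,
(i) allows us to replace both radii by $\kappa\br r$. We may therefore
assume that $r=r'\ge1$ and $|z-z'|\le r$. By (i), the points $w$ with
$|w-z|\le2r$ contribute at most $8$ to either depth. If $d=|w-z|>2r$,
then $d'=|w-z'|$ exceeds $r$ and $|d-d'|\le r$. Hence \eqref{eq:M}
gives $M(z',d')/M(z,d)=1+O(r/d)$. The contributions of these points to
the two depths thus differ by at most a constant times
\[
 \sum_{|w-z|>2r}\frac r{|w-z|}\,\frac{\mu(w)}{M(z,w-z)}
 \le\sum_{s\ge1}4\cdot2^{-s}.
\]

For (iii), let $Z$ consist of the points of the support of $\mu$ that
occur in the sum, and suppose that it is nonempty. By (ii), each
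$z\in Z$ satisfies $M(z,z-n)\asymp M(n,z-n)$ and
$\Theta(n,z-n)=g+O_\kappa(1)$. Let $r$ and $s$ be the least and
greatest values of $\br{z-n}$ on $Z$. Then
\[
 \sum_{z\in Z}\frac{\mu(z)}{M(n,z-n)}
 \le\frac{\mu(B(n,r))}{M(n,r)}+\Theta(n,r)-\Theta(n,s)
 \lesssim_\kappa1.\qedhere
\]
\end{proof}

\section{Geometry of the stopping trees}\label{sec:tree}

Put $\eps'=(1+\eps)/2$, choose an integer $h$ with
$2^{(1-\eps')h}\ge128$, and set
\[
 H=2^{h-5},\qquad\delta=\frac1{10H^2}.
\]
Then $H$ is an integer and $4/H\le2^{-\eps'h}$. We use the two dyadic
grids
\[
 \cD_e=\big\{2^l\big([0,1)+m+(-1)^le/3\big):l,m\in\Z\big\},
 \qquad e\in\{0,1\}.
\]
Two intervals of the same grid are nested or disjoint. At length
$2^l$, the endpoints of $\cD_0$ are at distance at least $2^l/3$ from
those of $\cD_1$. So for every $z$ and $l$, in at least one grid $z$
lies at distance at least $2^l/6$ from both endpoints of its interval
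of length $2^l$.

\subsection{Concentrated intervals}

Call a grid interval $Q$ \emph{concentrated} if $\mu(Q)>0$ and there is
a closed interval $Q^\circ$, called a \emph{core}, such that
\[
 2H\,Q^\circ\subset Q,\qquad\mu(Q^\circ)\ge\frac4H\,\mu(Q).
\]
Here $2H\,Q^\circ$ is the concentric dilate. The \emph{children} of a
concentrated interval $Q$ are the maximal concentrated intervals
$Q'\subset Q$ of the same grid with $\mu(Q')\le\delta\mu(Q)$. They are
disjoint, but they need not cover $Q$.

For a grid interval $I$, let $\cG_0(I)$ consist of the maximal
concentrated intervals of its grid that are contained in $I$. Let
$\cG_{K+1}(I)$ consist of the children of the members of $\cG_K(I)$.

\begin{lemma}[Depth produces generations]\label{lem:depth}
There is $C_1=C_1(\eps)$ with the following property. Let $z\in\Z$, let
$K,L\ge0$ be integers, and let $1\le r\le2^L$. Suppose that
\[
 \Theta(z,r)-\Theta(z,2^L)\ge C_1(K+1).
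\]
Then, for one of the two grids, $B(z,r)$ is contained in a member of
$\cG_K(I)$, where $I$ is the interval of that grid of length $2^L$
containing $z$.
\end{lemma}

\begin{proof}
Put $m_l=\mu(B(z,2^l))$, and let $l_*$ be the least integer with
$2^{l_*-h}\ge r$. We consider the scales $l_*\le l\le L$ and the
increments
\[
 d_l=\Theta(z,2^{l-1})-\Theta(z,2^l)
 \le\frac{m_l-m_{l-1}}{M(z,2^{l-1})}.
\]
By Lemma~\ref{lem:clock}(i), their sum is at least $C_1(K+1)-4h$. Call
a scale $l$ \emph{slow} if $0<m_l\le2^{\eps'h}m_{l-h}$.

Two kinds of ranges $l''\le l\le l'$ contribute $O(1)$ to the sum.
Suppose first that $m_l>\delta^2m_{l'}$ throughout the range. Since
$M(z,2^{l-1})\ge m_l/4$, the contribution is at most $4\delta^{-2}$.
Suppose next that the range contains no slow scale. Descending from
$l'$ in steps of $h$ gives $m_l\lesssim2^{-\eps'(l'-l)}m_{l'}$, whereas
\eqref{eq:M} gives $M(z,2^{l-1})\gtrsim2^{-\eps(l'-l)}m_{l'}$. Hence
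$d_l\lesssim2^{-(\eps'-\eps)(l'-l)}$, which is summable.

Let $l_1$ be the largest slow scale. Given $l_q$, let $l_{q+1}$ be the
largest slow scale $l<l_q$ with $m_l\le\delta^2m_{l_q}$, if there is
one. Suppose that $N\ge0$ scales are selected. Then $[l_*,L]$ splits
into at most $N$ ranges of the first kind and $N+1$ of the second. Thus
$C_1(K+1)-4h\lesssim N+1$, and $N\ge2K+1$ if $C_1$ is large enough.

For a selected scale $l$, choose a grid in which $z$ is at distance at
least $2^l/6$ from the endpoints of its interval $Q$ of length $2^l$.
The $2H$-dilate of $B(z,2^{l-h})$ is $B(z,2^{l-4})\subset Q$, and
\[
 \frac4H\,m_l\le m_{l-h}\le\mu(Q)\le m_l.
\]
So $Q$ is concentrated, with a core containing $B(z,r)$. The same grid
is chosen for at least $K+1$ of the selected scales. Since
$\delta\le4/H$, we obtain concentrated intervals of that grid with
\[
 I\supset Q_0\supset Q_1\supset\dots\supset Q_K\supset B(z,r),
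 \qquad\mu(Q_{q+1})\le\delta\mu(Q_q).
\]
The interval $Q_0$ lies in a member of $\cG_0(I)$. If
$Q_q\subset P\in\cG_q(I)$, then $\mu(Q_{q+1})\le\delta\mu(P)$, so
$Q_{q+1}$ lies in a child of $P$. The lemma follows by induction.
\end{proof}

\subsection{Overlap with a translate}

The next lemma is the central estimate. Part (a) says that H\"older's
inequality between $\mu$ and a translate of $\mu$ remains true after
inserting certain weights. Part (b) says that these weights are
typically exponentially large when the translation sends a
$\mu$-random point to a prescribed point.

\begin{lemma}[Overlap]\label{lem:overlap}
Let $0<\theta\le1/2$. There is $\rho=\rho(\eps,\theta)<1$ with the
following property. For every grid interval $I$ and every $K\ge0$,
there are numbers $\omega(P,t)\ge1$, indexed by $P\in\cG_K(I)$ and
$t\in\Z$, such that:
\begin{enumerate}[label=(\alph*)]
\item for every $t\in\Z$ and $s\in\{\theta,1-\theta\}$,
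\[
 \sum_{P\in\cG_K(I)}\omega(P,t)\,\mu(P)^s\mu(P+t)^{1-s}
 \le\mu(I)+\mu(I+t);
\]
\item for every $u\in\Z$,
\[
 \sum_{P\in\cG_K(I)}\ \sum_{z\in P\cap\Z}\frac{\mu(z)}{\omega(P,u-z)}
 \le\rho^K\mu(I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first work with one concentrated interval $Q$, a core $Q^\circ$, and
the children $Q'$ of $Q$. Define probability measures on $Q$ by
\[
 \beta(E)=\frac{\mu(E)}{\mu(Q)},\qquad
 \beta_t(E)=\frac{\mu(E+t)}{\mu(Q+t)},
\]
the second only when $\mu(Q+t)>0$. Call $t\in\Z$ \emph{resonant} for
$Q$ if $\mu(Q+t)>0$ and
\[
 \sum_{Q'}\sqrt{\beta(Q')\beta_t(Q')}\ge1-\frac{\delta^2}2.
\]

\smallskip\noindent\emph{A resonant translate is almost a copy.}
Let $t$ be resonant, and let $F$ be the part of $Q$ not covered by
children. Then
\[
 \sum_{Q'}\Big(\sqrt{\beta(Q')}-\sqrt{\beta_t(Q')}\Big)^2
 +\beta(F)+\beta_t(F)\le\delta^2.
\]
By Cauchy--Schwarz, $\sum_{Q'}|\beta(Q')-\beta_t(Q')|\le2\delta$. An
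interval $E\subset Q$ consists of whole children, a subset of $F$, and
parts of at most two further children. On a part of a child $Q'$, the
two measures differ by at most $\delta+|\beta(Q')-\beta_t(Q')|$.
Consequently,
\begin{equation}\label{eq:copy}
 |\beta(E)-\beta_t(E)|\le2\delta+\delta^2+2\delta\le5\delta
 \qquad\text{for every interval }E\subset Q.
\end{equation}

\smallskip\noindent\emph{Two resonances force spreading.}
Fix $u\in\Z$. Suppose that $z_-<z_+$ are integers in $Q^\circ$ and that
both $t=u-z_-$ and $t'=u-z_+$ are resonant. We claim that
\begin{equation}\label{eq:two}
 \beta\big((z_-,z_+]\big)\le\frac2H.
\end{equation}
Put $d=z_+-z_-$. Whenever $E$ and $E+d$ are intervals in $Q$, the
identity $E+t=(E+d)+t'$ gives
\[
 \mu(Q+t)\,\beta_t(E)=\mu(Q+t')\,\beta_{t'}(E+d).
\]
If $\mu(Q+t)\ge\mu(Q+t')$, then \eqref{eq:copy} yields
$\beta(E+d)\ge\beta(E)-10\delta$ for all such $E$. Otherwise it yields
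$\beta(E)\ge\beta(E+d)-10\delta$ for all such $E$.

Take $E_0=(z_-,z_+]$, and consider the intervals $E_0+qd$ in the first
case and $E_0-qd$ in the second, for $0\le q<H$. They are disjoint and
lie in $2H\,Q^\circ\subset Q$. Each has $\beta$-measure at least
$\beta(E_0)-10H\delta=\beta(E_0)-1/H$. Since $\beta(Q)=1$, this proves
\eqref{eq:two}.

Call a child \emph{exceptional} if it contains an integer $z$ for which
$u-z$ is resonant. Let $z_-$ and $z_+$ be the least and greatest such
integers in $Q^\circ$, if there are any. At most four children contain
$z_-$, $z_+$ or an endpoint of $Q^\circ$. Every other exceptional child
lies in $Q\setminus Q^\circ$ or in $(z_-,z_+]$. The exceptional
children therefore have total $\beta$-measure at most
\begin{equation}\label{eq:exceptional}
 4\delta+\Big(1-\frac4H\Big)+\frac2H\le1-\frac1H.
\end{equation}

\smallskip\noindent\emph{The weights.}
Put $\lambda=(1-\delta^2/2)^{-2\theta}>1$. Let $\omega_Q(t)=1$ if $t$
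is resonant for $Q$, and let $\omega_Q(t)=\lambda$ otherwise. For
$s\in\{\theta,1-\theta\}$, H\"older's inequality gives
\[
 \sum_{Q'}\beta(Q')^s\beta_t(Q')^{1-s}
 \le\Big(\sum_{Q'}\sqrt{\beta(Q')\beta_t(Q')}\Big)^{2\theta}
 \le\frac1{\omega_Q(t)}.
\]
Hence
\begin{equation}\label{eq:step-a}
 \omega_Q(t)\sum_{Q'}\mu(Q')^s\mu(Q'+t)^{1-s}
 \le\mu(Q)^s\mu(Q+t)^{1-s},
\end{equation}
and this is also true when $\mu(Q+t)=0$. On the other hand,
\eqref{eq:exceptional} gives
\begin{equation}\label{eq:step-b}
 \sum_{Q'}\mu(Q')\max_{z\in Q'\cap\Z}\frac1{\omega_Q(u-z)}
 \le\rho\,\mu(Q),\qquad\rho:=1-\frac{1-\lambda^{-1}}H.
\end{equation}

For $P\in\cG_K(I)$, let $Q_q\in\cG_q(I)$ be its ancestors, and put
$\omega(P,t)=\prod_{q=0}^{K-1}\omega_{Q_q}(t)$. Summing one generation
at a time with \eqref{eq:step-a}, starting from the last, bounds the
left side of (a) by
\[
 \sum_{Q\in\cG_0(I)}\mu(Q)^s\mu(Q+t)^{1-s}\le\mu(I)+\mu(I+t).
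\]
For (b), note that a point $z\in P$ lies in the relevant child of every
ancestor. Each factor $\omega_{Q_q}(u-z)^{-1}$ is thus at most its
maximum over that child, and $K$ applications of \eqref{eq:step-b} give
the result.
\end{proof}

\section{Layers and the convolution inequality}\label{sec:conv}

Fix $1<p<\infty$. Theorem~\ref{thm:young} will follow from a version in
terms of the local mass.

\begin{proposition}\label{prop:conv}
For every finitely supported $f:\Z\to[0,\infty)$,
\[
 \|\mu*f\|_p^p\lesssim S:=\sum_{z,y}\mu(z)M(z,y)^{p-1}f(y)^p.
\]
\end{proposition}

Assign the term $\mu(z)f(y)$ to the \emph{layer}
$\gamma(z,y)=\lfloor\Theta(z,y)\rfloor$. For $s>0$ and $g,n\in\Z$, put
\[
 U_g^{(s)}(n)=\sum_{\substack{z+y=n\\ \gamma(z,y)=g}}
 \frac{\mu(z)}{M(z,y)}\,\big(M(z,y)f(y)\big)^s.
\]
Then
\begin{equation}\label{eq:layers}
 \mu*f=\sum_gU_g^{(1)},\qquad\sum_{g,n}U_g^{(p)}(n)=S.
\end{equation}
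By Lemma~\ref{lem:clock}(iii), the coefficients $\mu(z)/M(z,y)$ in
$U_g^{(s)}(n)$ have uniformly bounded sum.

\subsection{Correlation between layers}\label{sec:correlation}

\begin{lemma}[Exponential decay]\label{lem:corr}
There are $k_0$ and $c>0$, depending only on $p$ and $\eps$, such that
\[
 \Lambda_k:=\sum_{g,n}U_g^{(p/2)}(n)\,U_{g+k}^{(p/2)}(n)
 \lesssim e^{-ck}S\qquad(k\ge k_0).
\]
\end{lemma}

\begin{proof}
A \emph{configuration} is a quadruple $(z_1,y,z_2,x)$ of integers with
\[
 z_1+y=z_2+x,\qquad\gamma(z_2,x)=\gamma(z_1,y)+k.
\]
For a configuration, write
\[
 g=\gamma(z_1,y),\qquad M_0=M(z_1,y),\qquad
 M_1=M(z_1,x),\qquad M_2=M(z_2,x).
\]
Then $\Lambda_k$ is the sum, over all configurations, of
\begin{equation}\label{eq:summand}
 \mu(z_1)\mu(z_2)(M_0M_2)^{p/2-1}\big(f(y)f(x)\big)^{p/2}.
\end{equation}

\smallskip\noindent\emph{Locating a configuration in a tree.}
With $n=z_1+y$, Lemma~\ref{lem:clock}(ii) gives
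$\Theta(n,x)-\Theta(n,y)\ge k-O(1)$. If $k_0$ is large enough,
Lemma~\ref{lem:clock}(i) then forces $|y|\ge128\br x$. In particular,
$|z_2-z_1|=|y-x|$ lies between $|y|/2$ and $2|y|$. We shall repeatedly
use the following case of Lemma~\ref{lem:clock}(ii):
\begin{equation}\label{eq:top}
 M(z,r)\asymp M_0,\quad\Theta(z,r)=g+O(1)
 \qquad\text{if }|z-z_1|\le2|y|\text{ and }\frac{|y|}{16}\le|r|\le4|y|.
\end{equation}

Put $k_1=\gamma(z_1,x)-g\ge0$ and $k_2=\gamma(z_2,x)-g=k$. We fix the
value of $k_1$ and sum over it at the end. Label the indices
$\{i,j\}=\{1,2\}$ so that $k_j\ge k_i$, and put
$K=\lfloor k_j/(2C_1)\rfloor$. Define the integer $L=L(y)$ by
\[
 8\cdot2^L\le|y|<16\cdot2^L.
\]
Then $\br x\le2^L$. By \eqref{eq:top}, after increasing $k_0$,
\[
 \Theta(z_j,x)-\Theta(z_j,2^L)\ge k_j-O(1)\ge C_1(K+1).
\]
Lemma~\ref{lem:depth} provides a grid, an interval $I$ of length $2^L$
in it, and an interval $P\in\cG_K(I)$ containing $B(z_j,\br x)$. Split
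the configurations into two classes according to the grid, and fix one
class. The intervals $I$ and $P$ are now determined by $z_j$ and $L$.
All sums below run over this class of configurations.

Define
\[
 (t,u)=\begin{cases}(y,\ z_2+x),&j=1,\\(-y,\ z_1-x),&j=2.\end{cases}
\]
Since $z_j\pm x\in P$ and $z_1+y=z_2+x$, in both cases
\begin{equation}\label{eq:match}
 z_j\in P,\qquad z_i\in P+t,\qquad t=u-z_j.
\end{equation}
Observe that $t$ depends only on $y$, and $u$ only on $(z_i,x)$.

Put $\theta=\frac12\min\{1,p-1\}$, and let $\omega=\omega(P,t)$ be the
weight from Lemma~\ref{lem:overlap}. By Cauchy--Schwarz, the sum of
\eqref{eq:summand} is at most $(\Sigma_1\Sigma_2)^{1/2}$, where
\begin{align*}
 \Sigma_1&=\sum\mu(z_1)\mu(z_2)\,M_0^{p-1}f(y)^p\,
 \frac{\omega}{M_1^\theta M_2^{1-\theta}},\\[3pt]
 \Sigma_2&=\sum\frac{\mu(z_1)\mu(z_2)}{M_0\,\omega}\,
 M_1^\theta M_2^{p-1-\theta}f(x)^p.
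\end{align*}

\smallskip\noindent\emph{The first sum.}
Fix $y$, an interval $I$ of length $2^{L(y)}$, and $P\in\cG_K(I)$. The
configurations with these data are parametrized by $(z_1,z_2)$, and
they share the same $\omega$. The set $I\cup(I+t)$ contains $z_1$ and
has diameter at most $2|y|$. By \eqref{eq:top}, therefore,
$M_0\asymp M(z,y)$ for every integer $z$ in this set, and $g$ stays in
an interval of bounded length.

For fixed $z_2$, we have $x=z_1-(z_2-y)$ and $\gamma(z_1,x)=g+k_1$.
Lemma~\ref{lem:clock}(iii), with $n=z_2-y$, gives
$\sum_{z_1}\mu(z_1)/M_1\lesssim1$. For fixed $z_1$, we have
$x=(z_1+y)-z_2$ and $\gamma(z_2,x)=g+k_2$. The same lemma, with
$n=z_1+y$, gives $\sum_{z_2}\mu(z_2)/M_2\lesssim1$. By H\"older's
inequality and \eqref{eq:match},
\begin{align*}
 \sum_{z_1,z_2}\frac{\mu(z_1)\mu(z_2)}{M_1^\theta M_2^{1-\theta}}
 &\le\Big(\sum_{z_1,z_2}\frac{\mu(z_1)\mu(z_2)}{M_1}\Big)^\theta
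 \Big(\sum_{z_1,z_2}\frac{\mu(z_1)\mu(z_2)}{M_2}\Big)^{1-\theta}\\
 &\lesssim\mu(P)^s\mu(P+t)^{1-s},
\end{align*}
where $s=\theta$ if $j=2$ and $s=1-\theta$ if $j=1$. Now sum over $P$
using Lemma~\ref{lem:overlap}(a). The pair $(y,I)$ contributes to
$\Sigma_1$ at most a constant times
\[
 f(y)^p\sum_{z\in I\cup(I+t)}\mu(z)M(z,y)^{p-1}.
\]
For fixed $y$, the intervals $I$ are disjoint, and so are their
translates $I+t$. Thus $\Sigma_1\lesssim S$.

\smallskip\noindent\emph{The second sum.}
Put $\sigma_1=\theta/(p-1)\le1/2$ and $\sigma_2=1-\sigma_1$. Since
$\omega\ge1$, H\"older's inequality gives
$\Sigma_2\le T_j^{\sigma_j}T_i^{\sigma_i}$, where
\[
 T_j=\sum\frac{\mu(z_1)\mu(z_2)}{M_0}\,M_j^{p-1}f(x)^p,\qquad
 T_i=\sum\frac{\mu(z_1)\mu(z_2)}{M_0\,\omega}\,M_i^{p-1}f(x)^p.
\]

In $T_j$, fix $(z_j,x)$. This determines $g=\gamma(z_j,x)-k_j$, and the
configurations are parametrized by $z_i$. By \eqref{eq:top}, we have
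$M_0\asymp M(z_i,z_i-z_j)$ and $\Theta(z_i,z_i-z_j)=g+O(1)$.
Lemma~\ref{lem:clock}(iii), with $n=z_j$, gives
$\sum_{z_i}\mu(z_i)/M_0\lesssim1$. Hence $T_j\lesssim S$.

In $T_i$, fix $(z_i,x)$. This determines both $g$ and $u$, and the
configurations are parametrized by $z_j$. Group them according to the
interval $I$. Since $|u-z_j|=|y|$, every interval that occurs satisfies
\[
 I\subset\{z:7|I|\le|z-u|\le17|I|\}.
\]
A given point therefore belongs to at most two such intervals. By
\eqref{eq:top}, every integer $z\in I$ satisfies $M(z,z-u)\asymp M_0$
and $\Theta(z,z-u)=g+O(1)$. Since $\omega=\omega(P,u-z_j)$,
Lemma~\ref{lem:overlap}(b) shows that the group belonging to $I$
satisfies
\[
 \sum_{z_j}\frac{\mu(z_j)}{M_0\,\omega}
 \lesssim\rho^K\sum_{z\in I}\frac{\mu(z)}{M(z,z-u)}.
\]
Sum over $I$ and apply Lemma~\ref{lem:clock}(iii) with $n=u$. The total
is $O(\rho^K)$, and hence $T_i\lesssim\rho^KS$.

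\smallskip
We have proved $(\Sigma_1\Sigma_2)^{1/2}\lesssim\rho^{\sigma_1K/2}S$.
Since $K\ge\max\{k,k_1\}/(2C_1)-1$, summing over the two grids and over
$k_1\ge0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Write $U_g=U_g^{(1)}$, and put
\[
 E_k=\sum_{g,n}\big(U_g(n)U_{g+k}(n)\big)^{p/2}\qquad(k\in\Z).
\]
For each $n$, choose $g_*$ maximizing $U_g(n)$. Then
\[
 (\mu*f)(n)=\sum_{k\in\Z}U_{g_*+k}(n)
 \le\sum_{k\in\Z}\sqrt{U_{g_*}(n)U_{g_*+k}(n)}.
\]
Minkowski's inequality and the symmetry $E_{-k}=E_k$ give
\begin{equation}\label{eq:Ek}
 \|\mu*f\|_p\le2\sum_{k\ge0}E_k^{1/p}.
\end{equation}

By Jensen's inequality, $U_g^s\lesssim U_g^{(s)}$ for $s\ge1$. Taking
$s=p$, and using Cauchy--Schwarz and \eqref{eq:layers}, we get
$E_k\lesssim S$ for all $k$. If $p\ge2$, taking $s=p/2$ also gives
$E_k\lesssim\Lambda_k$.

If $1<p<2$, H\"older's inequality between the exponents $p/2<1<p$ gives
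\[
 U_g^{p/2}\le\big(U_g^{(p/2)}\big)^{p-1}\big(U_g^{(p)}\big)^{(2-p)/2}.
\]
A second application of H\"older's inequality yields
\[
 E_k\le\Lambda_k^{p-1}
 \Big(\sum_{g,n}\sqrt{U_g^{(p)}(n)U_{g+k}^{(p)}(n)}\Big)^{2-p}
 \le\Lambda_k^{p-1}S^{2-p}.
\]
In both ranges, Lemma~\ref{lem:corr} shows that $E_k\lesssim e^{-c'k}S$
for some $c'>0$. Insert this in \eqref{eq:Ek}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:young}]
By monotone convergence, we may assume that $\mu$ and $f$ are finitely
supported and $\mu\ne0$. Choose $\eps$ with $\eta/(p-1)<\eps<1$.
Splitting the definition of $M$ into dyadic shells gives
\[
 M(z,y)\lesssim\sum_{s\ge0}2^{-\eps s}\mu\big(B(z,2^s\br y)\big)
 \lesssim\sup_{s\ge0}2^{-\eta s/(p-1)}\mu\big(B(z,2^s\br y)\big).
\]
Therefore
\[
 M(z,y)^{p-1}\lesssim\sum_{s\ge0}2^{-\eta s}
 \mu\big(B(z,2^s\br y)\big)^{p-1}.
\]
Let $J\ge1$ be an integer, and partition $\Z$ into blocks $X$ of $J$
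consecutive integers. If $z\in X$, then $B(z,J)\cap\Z$ lies in $X$ and
its two neighbors. Hence
\[
 \sum_z\mu(z)\mu(B(z,J))^{p-1}\le3^p\sum_X\mu(X)^p.
\]
The average of the right side over the $J$ possible partitions is
$3^pb_\mu(J)$. Proposition~\ref{prop:conv} now gives \eqref{eq:young}.
\end{proof}

\begin{remark}[The range of $\eta$]\label{rem:eta}
Take $\mu=D_N$, and let $f(y)=1/y$ for $1\le y\le N/2$ and $f(y)=0$
otherwise. Then $\|\mu*f\|_p^p\gtrsim N(\log N)^p$, while
$b_\mu(J)\le NJ^{p-1}$. If $\eta>p-1$, the right side of
\eqref{eq:young} is $O(N\log N)$. The inequality thus fails in that
range.
\end{remark}

\begin{remark}[Failure on the dyadic group]\label{rem:dyadic}
Let $G=\bigoplus_{l\ge1}\Z/2\Z$, with basis $e_1,e_2,\dots$, and let
$G_l$ be the span of $e_1,\dots,e_l$. The natural analogue of
\eqref{eq:young} uses $\br y=2^l$ for $y\in G_l\setminus G_{l-1}$ and
$b_\mu(2^l)=2^{-l}\|\mu*\one_{G_l}\|_p^p$. Fix an integer
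$q\ge2(p-1)/\eta$, and let $V_m$ be the span of
$e_q,e_{2q},\dots,e_{mq}$. Take
\[
 \mu=\one_{V_k},\qquad
 f=\sum_{m=1}^k2^{1-m}\one_{V_m\setminus V_{m-1}}.
\]
Then $\mu*f=k\one_{V_k}$, so the left side is $k^p2^k$. On the other
hand, $b_\mu(2^l)\le2^{k+(p-1)l/q}$, so the right side is $O(k2^k)$.
The step that breaks down on $G$ is \eqref{eq:two}, where repeated
translation by $d$ produces $H$ disjoint sets.
\end{remark}

\section{The testing theorem for N\"orlund matrices}\label{sec:norlund}

\subsection{Sufficiency of the tests}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Put $v(n)=(n+1)^\alpha$ and
$\tau=\sup_J\|N_aD_J\|_{p,\alpha}^p/\|D_J\|_{p,\alpha}^p$. We may
assume that $\tau<\infty$. Note that $\tau\ge1$. Since $\alpha>-1$,
\begin{equation}\label{eq:test}
 \sum_{n\ge0}R_J(n)^pv(n)\lesssim\tau J^{1+\alpha}\qquad(J\ge1).
\end{equation}
Let $f\ge0$. In the sum $(N_af)(n)=\sum_{z+y=n}a_zf(y)/A_n$, denote the
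part with $z\le y$ by $N'f$ and the part with $z>y$ by $N''f$.

The rows of $N_a$ sum to one, and $v(z+y)\asymp v(y)$ for $z\le y$.
Jensen's inequality therefore gives
\[
 \|N'f\|_{p,\alpha}^p
 \lesssim\sum_yf(y)^pv(y)\sum_{z\le y}\frac{a_z}{A_{z+y}}
 \le\|f\|_{p,\alpha}^p.
\]

\smallskip\noindent\emph{Reduction to convolutions.}
As in \cite{Sty}, put
\[
 n_0=0,\qquad n_{j+1}=\min\{n:A_n\ge2A_{n_j}\},\qquad
 W_j=[n_j,n_{j+1})\cap\Z.
\]
If the minimum does not exist, let $n_{j+1}$ and all later terms be
$\infty$. For $i\ge0$ and each $j$ with $n_j<\infty$, define
\[
 \mu_{i,j}(z)=\frac{a_z}{A_{n_j}}\,\one_{W_j\cap[2^i,2^{i+1})}(z).
\]
For an integer $r\ge0$, put
\[
 \ell_{i,j}=\ell_{i,j}(r)=\min\{2^{i+1},\ n_{j+r+1}-n_j\}.
\]
Suppose that $z\in W_j\cap[2^i,2^{i+1})$, $0\le y<z$, and
$n=z+y\in W_{j+r}$. Then
\[
 y<\ell_{i,j},\qquad2^i\le n<2^{i+2},\qquad A_n\ge2^rA_{n_j}.
\]
For fixed $r$ and $n$, the index $j$ is determined and $i$ takes at
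most two values. Consequently,
\begin{equation}\label{eq:reduce}
 \|N''f\|_{p,\alpha}\lesssim\sum_{r\ge0}2^{-r}Y_r^{1/p},\qquad
 Y_r=\sum_{i,j}2^{i\alpha}
 \big\|\mu_{i,j}*\big(f\one_{[0,\ell_{i,j})}\big)\big\|_p^p.
\end{equation}

\smallskip\noindent\emph{The tests control the pieces.}
Fix $r$, and write $b_{i,j}=b_{\mu_{i,j}}$. We claim that
\begin{equation}\label{eq:pieces}
 \sum_{i,j:\ \ell_{i,j}\ge J}2^{i\alpha}b_{i,j}(J)
 \lesssim(r+2)\,\tau J^\alpha\qquad(J\ge1).
\end{equation}
Suppose that $(\mu_{i,j}*D_J)(n)>0$, and let $m$ be the largest point
of the support of $\mu_{i,j}$ in $(n-J,n]$. Since $A_m<2A_{n_j}$ and
$A_m\le A_n$,
\[
 (\mu_{i,j}*D_J)(n)\le\frac{A_m-A_{n-J}}{A_{n_j}}
 \le2\Big(1-\frac{A_{n-J}}{A_m}\Big)\le2R_J(n).
\]
If also $\ell_{i,j}\ge J$, then $2^i\le n<2^{i+2}$. Thus
$2^{i\alpha}\asymp v(n)$, and for fixed $n$ there are at most two
choices of $i$.

To count the choices of $j$, let $j_*$ be the index with
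$n\in W_{j_*}$. Every block $W_j$ meeting $(n-J,n]$ has $j\le j_*$, and
all but the first have $n_j>n-J$. If $n_j>n-J$ and $j+r+1\le j_*$, then
$\ell_{i,j}\le n-n_j<J$. At most $r+2$ indices $j$ therefore remain.
Summing over $n$ and using \eqref{eq:test} proves \eqref{eq:pieces}.

We need a similar bound at scales larger than $\ell_{i,j}$. The support
of $\mu_{i,j}$ lies in a set of at most $\ell_{i,j}$ consecutive
integers. If $\ell_{i,j}<2J$, then $\mu_{i,j}*D_J$ has sum
$J\|\mu_{i,j}\|_1$ and is supported on at most $3J$ points. By
H\"older's inequality,
\[
 b_{i,j}(J')\le\|\mu_{i,j}\|_1^p\le3^{p-1}b_{i,j}(J)
 \qquad\text{for every }J'\ge1.
\]
Given $J\ge1$ and $s\ge0$, separate the pairs with
$\ell_{i,j}\ge2^sJ$ from those with $2^qJ\le\ell_{i,j}<2^{q+1}J$ for
some $0\le q<s$. Applying \eqref{eq:pieces} at each scale $2^qJ$ gives
\begin{equation}\label{eq:pieces2}
 \sum_{i,j:\ \ell_{i,j}\ge J}2^{i\alpha}b_{i,j}(2^sJ)
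 \lesssim(r+2)\,\tau\sum_{q=0}^s(2^qJ)^\alpha.
\end{equation}

\smallskip\noindent\emph{Summation.}
Choose $\eta$ with $\max\{\alpha,0\}<\eta<p-1$. If
$0\le y<\ell_{i,j}$, then $\ell_{i,j}\ge\br y$.
Theorem~\ref{thm:young} and \eqref{eq:pieces2} now yield
\begin{align*}
 Y_r&\lesssim\sum_{y\ge0}f(y)^p\sum_{s\ge0}2^{-\eta s}
 \sum_{i,j:\ \ell_{i,j}\ge\br y}2^{i\alpha}b_{i,j}\big(2^s\br y\big)\\
 &\lesssim(r+2)\,\tau\sum_{y\ge0}f(y)^p\br y^\alpha
 \sum_{s\ge0}(s+1)2^{-(\eta-\max\{\alpha,0\})s}\\
 &\lesssim(r+2)\,\tau\,\|f\|_{p,\alpha}^p.
\end{align*}
By \eqref{eq:reduce},
$\|N''f\|_{p,\alpha}\lesssim\tau^{1/p}\|f\|_{p,\alpha}$. Together with
the bound for $N'$, this proves the theorem.
\end{proof}

\subsection{The block criteria and the range of exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in \eqref{eq:main} is the definition of $\tau_p(a)$,
and the upper bound is Theorem~\ref{thm:weighted} with $\alpha=0$. This
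proves that (i) and (ii) are equivalent.

The comparison with blocks follows the argument given for $p=2$ in
\cite{Sty}. Put
\[
 \Delta_k=1-\frac{A_{kJ}}{A_{(k+1)J}}
 =1-\prod_{j=kJ+1}^{(k+1)J}(1-c_j),
\]
and let $\mathcal F$ be the supremum in (iii). If $k\ge1$ and
$(k+1)J<n\le(k+2)J$, monotonicity of $(A_n)$ gives
\[
 R_J(n)\le\Delta_k+\Delta_{k+1},\qquad R_{2J}(n)\ge\Delta_k.
\]
There are at most $3J$ indices $0\le n\le2J$, and $R_J\le1$. Hence
$\tau_p(a)\le3+2^p\mathcal F$ and $\mathcal F\le2\tau_p(a)$, so (ii)
and (iii) are equivalent. Finally, if $x$ is the sum of the $c_j$ in
the product, then $1-e^{-x}\le\Delta_k\le\min\{1,x\}$. Thus
$\Delta_k\asymp\min\{1,x\}$, and (iii) and (iv) are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponents}]
Since $0\le R_J\le1$, the quantity $\tau_p(a)$ is nonincreasing in $p$.
The set of exponents therefore has one of the stated forms.

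Let $0\le t_m\le1/2$ for $m\ge1$. Put $c_0=1$, $c_{2^m}=t_m$, and
$c_n=0$ for all other $n$. These are the ratios $a_n/A_n$ of the
weights $a_n=c_n\prod_{j=1}^n(1-c_j)^{-1}$. Each block
$(kJ,(k+1)J]$ with $k\ge1$ contains at most one power of two, so the
supremum in Theorem~\ref{thm:main}(iv) equals $\sum_mt_m^p$. Thus $N_a$
is bounded on $\ell^p$ exactly when $(t_m)\in\ell^p$. Suitable constant
multiples of
\[
 t_m=1,\qquad t_m=m^{-1/p_0},\qquad
 t_m=\big(m\log^2(m+1)\big)^{-1/p_0}
\]
give the three cases.
\end{proof}

Theorem~\ref{thm:main} also contains the classical criteria. If
$nc_n\le C$ for all $n$, the $k$th block sum in (iv) is at most $C/k$,
and we recover the sufficient condition of \cite{BC}. If
$nc_n\to\infty$, any prescribed number of these block sums exceed $1$
once $J$ is large, so $N_a$ is unbounded. Together, these two
observations give the characterization in \cite{Bo}.

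\end{document}
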